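# Limits and optimal designs for reducing phonon-induced decoherence in solid-state single-photon sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A narrow cavity improves the indistinguishability $I$ of photons emitted by a quantum dot, but acoustic phonons keep $I$ and the efficiency $\eta$ from reaching unity together. We optimize over the entire linear photonic environment, using the polaron master equation for structures narrower than the phonon sideband. Two coupled cavities with a maximally flat emission spectrum outperform every single-mode cavity against both phonon mechanisms. At equal efficiency they remove 25% of the one-phonon sideband error. A tapered cavity chain removes 34%, and no static structure can remove more than 46%. For structures modulated in time we obtain the exact leading-order limit. When the one-phonon sideband dominates, it is $1-\eta\sqrt I=1.22\sqrt{2\pi\alpha k_BT\gamma_0}$, where $\alpha$ is the phonon coupling and $\gamma_0$ the background decay rate. The best single-mode cavity has the prefactor 1.91. The limit is reached with $I=1$.

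---

Photonic quantum technologies need photons that are both efficiently collected and identical. In quantum dots (QDs) with little charge and spin noise, the main remaining obstacle is the lattice. Acoustic phonons add an incoherent phonon sideband (PSB) to the spectrum, and they dephase the zero-phonon line (ZPL).

Grange et al. showed that a high-Q cavity acts against both mechanisms, and proposed narrowing it at fixed Purcell factor [1]. This strategy ends near strong coupling [1,2], which leaves a single-mode cavity with a trade-off between $\eta$ and $I$ [3,4]. Later work examined particular alternatives. A Fano mirror lowered the minimum of $1-I$ from 0.013 to 0.010 in the calculation of Ref. [5]. Delayed feedback enhances the ZPL selectively [6], and cascaded cavities help under strong Markovian dephasing [7]. Other proposals suppress the background emission [8] or push the coupling beyond the phonon cutoff [9]. For exciton gates, Alicki et al. identified the competition between phonon errors, which favor slow operation, and radiative errors, which favor fast operation [10]. To our knowledge, no architecture-independent limit has been derived for a source with a PSB.

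Here we derive such limits, for static and for modulated structures, and give designs that improve on the optimal single-mode cavity. Proofs are in the Supplemental Material.

We consider a two-level QD prepared instantaneously in its exciton state $|e\rangle$. A *structure* is any one-photon Hamiltonian $H_0$, which may include cavities, waveguides, delay lines and absorbers. The exciton couples with ZPL strength $g$ to one normalized superposition $|a\rangle$ of its modes. We set $\hbar=1$, measure frequencies from the ZPL, and define

$$P=|e\rangle\langle e|,\qquad X=g(|e\rangle\langle a|+|a\rangle\langle e|),\qquad Y=i[X,P],\qquad H=H_0+X .$$

We take the regime recommended in Ref. [1], in which all photonic frequency scales are small compared with $k_BT$ and the phonon cutoff $\omega_c$. The polaron master equation [11] in the one-excitation sector then becomes

$$\dot\rho=-i[H,\rho]-\tfrac{\gamma_0}{2}\{P,\rho\}+\gamma^*\mathcal D[P]\rho+A_x\mathcal D[X]\rho+A_y\mathcal D[Y]\rho , \tag{1}$$

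with $\mathcal D[L]\rho=-\frac12[L,[L,\rho]]$. The rate $\gamma^*$ is the pure dephasing of the ZPL. The last two terms describe the PSB. For $J(\omega)=\alpha\omega^3e^{-\omega^2/\omega_c^2}$, the one-phonon term is $A_y=2\pi\alpha k_BT+O(\alpha^3)$, and the two-phonon term is $A_x=O(\alpha^2)$. Unlike pure dephasing, this noise grows with $g$, so it cannot be outrun.

The collected photon has $\eta=\mathrm{Tr}\rho_{\rm out}$ and $I=\mathrm{Tr}\rho_{\rm out}^2/\eta^2$. We use the combined error and the small parameter

$$\epsilon=1-\eta\sqrt I\simeq(1-\eta)+\tfrac12(1-I),\qquad \mu=\sqrt{A_y\gamma_0}.$$

All our lower bounds on $\epsilon$ allow arbitrary linear filtering of the output. "Leading order" means $\mu\to0$ at fixed $A_x/A_y>0$ and fixed $\gamma^*/\gamma_0$, with times measured in units of $\sqrt{A_y/\gamma_0}$.

We begin with static structures. Such a structure enters only through its ideal emission spectrum $S(\omega)$, a probability distribution of mean zero and variance $g^2$. Let $c(t)=\int S(\omega)e^{-i\omega t}d\omega$ and $n=|c|^2$, and write $[f]=\int_0^\infty f\,dt$. Define the exciton dwell time $\tau=[n]$ and three numbers that depend on the shape of $S$ but not on its width:

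$$d=1-\frac{[n^2]}{\tau},\quad K_x=\tau\big[g^2n+|\dot c|^2-4(\mathrm{Im}\,c^*\dot c)^2\big],\quad K_y=\tau\big[g^2n+|\dot c|^2-\dot n^2\big]. \tag{2}$$

If $c,\dot c,\ddot c$ are integrable and all light entering the structure is collected, then

$$1-\eta=\gamma_0\tau+O(\mu^2),\qquad \frac{1-I}{2}=\gamma^*d\,\tau+\frac{A_xK_x+A_yK_y}{\tau}+O(\mu^2). \tag{3}$$

When the one-phonon term dominates, this is the trade-off $(1-\eta)(1-I)=2K_y\mu^2$. As a check, take the cavity recommended in Ref. [3]: bare coupling 30 μeV, $\kappa=120$ μeV, $\gamma_0=1$ μeV, $\alpha=0.03$ ps² and $T=4$ K. Equation (3) gives $1-\eta=4.5\%$ and $1-I=1.0\%$, against the reported $\eta=96\%$ and $I=99\%$.

Table I compares structures. Its first row holds for every coupling, linewidth and detuning of a single mode.

| Structure | $d$ | $K_x$ | $K_y$ | Least $\epsilon/\mu$ |
|---|---|---|---|---|
| Any single-mode cavity | $>0.31$ | $>1.45$ | $>0.91$ | 1.91 |
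| Two cavities | 0.291 | 1.25 | 0.683 | 1.65 |
| Tapered chain | 0.279 | 1.168 | 0.601 | 1.55 |
| Any static structure | | | $>0.493$ | $>1.40$ |
| Optimal modulated structure | | | | 1.22 |

*Table I. Shape constants, and the least error when $A_x$ and $\gamma^*$ are negligible.*

In the two-cavity design the QD sits in a closed resonant cavity. This cavity couples with strength $\sqrt3\,g$ to a second resonant cavity of linewidth $4\sqrt2\,g$, which is the output. All three constants fall below the single-mode minima. By Eq. (3), **for any single-mode cavity there is a two-cavity structure with the same efficiency and a higher indistinguishability**, to leading order, whatever the relative weights of the phonon mechanisms. A tapered chain of resonators does better still.

Static engineering cannot go much further. The infimum of $\epsilon$ over all static structures, which may themselves be chosen as functions of $\mu$, is

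$$\epsilon_{\rm static}=2\inf_S\sqrt{(\gamma_0+d\gamma^*)(A_xK_x+A_yK_y)}\;(1+o(1)),\qquad 0.493<\inf_SK_y<0.601 . \tag{4}$$

We have not determined $\inf K_y$ exactly. Equation (4) nevertheless excludes any improvement of the scaling $\epsilon\propto\mu$. It also places the chain within 11% of the least possible static error when the one-phonon term dominates.

We now let $H_0$, $g$ and $|a\rangle$ vary in time, which includes Stark tuning and Q switching. In this larger class the optimum can be found exactly. The infimum of $\epsilon$ is $\Lambda(1+o(1))$, where

$$\Lambda=2\int_0^{\pi/2}\!\cos\theta\,\sqrt{(\gamma_0+\gamma^*\sin^2\theta)(A_x+A_y\cos^22\theta)}\;d\theta . \tag{5}$$

For negligible $A_x$ and $\gamma^*$, this is $\Lambda=2k\mu$ with $k=(2\sqrt2-1)/3$. The limit is attained by one closed resonant cavity with

$$g(t)=\dot\theta=\cos\theta\sqrt{\frac{\gamma_0+\gamma^*\sin^2\theta}{A_x+A_y\cos^22\theta}},\qquad\theta(0)=0, \tag{6}$$

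which is opened once the coupling has been turned off. Release by Q switching and control of the vacuum field at an emitter are known techniques [12,13]. The photon leaves in one temporal mode, so $I=1$ and $\eta=1-\Lambda+O(\mu^2)$. The transfer is fastest near $\theta=\pi/4$, where the state is an eigenstate of $Y$ and the one-phonon noise does no harm.

A related bound needs no expansion. For all parameter values in Eq. (1) and every static or modulated structure,

$$1-\eta^2I\ \ge\ \frac{4k\bar\mu}{1+8.02\,\bar\mu},\qquad \bar\mu=\sqrt{(A_x+A_y)\gamma_0}. \tag{7}$$

For the QD of Ref. [1], $\alpha=0.065$ ps² and $\gamma_0=1$ ns⁻¹, so $\mu\simeq0.0146$ at 4 K. Equation (7) then gives $\eta\sqrt I<0.984$ for every structure. Keeping only $\gamma_0$ and $A_y$, the leading-order loss at $I=0.995$ is 7.7% for the best single mode, 5.8% for two cavities and 5.1% for the chain. The modulated cavity loses 1.8% at $I=1$. The static minima of $\epsilon$ occur near $g=50$ μeV, compared with $k_BT=345$ μeV. The peak of Eq. (6) is several times higher, so the last estimate is at the edge of the narrowband regime. The approximation improves as $\gamma_0$ decreases.

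These results extend the design rule of Ref. [1] from the linewidth of one mode to the whole photonic environment. The gains combine with background suppression [8], which lowers $\gamma_0$. Our constructions assume lossless resonators, whereas the bounds also hold with absorption. The proofs concern Eq. (1). They do not cover driven or multilevel emitters, or structures that rely on features as broad as the PSB [5,6,9].

---

# Supplemental Material

## Section 1: Model

### Coupling to acoustic phonons

We start from the coupling $P\sum_qM_q(b_q+b_q^\dagger)$ used in Ref. [1]. The polaron transformation [11] multiplies the optical coupling by displacement operators $B_\pm$. Their mean is $B=e^{-\varphi(0)/2}$, where

$$\varphi(t)=\int_0^\infty\! d\omega\,\frac{J(\omega)}{\omega^2}\Big(\coth\frac{\omega}{2k_BT}\cos\omega t-i\sin\omega t\Big).$$

Write $B_\pm=B(1+\xi_x\pm i\xi_y)$ and absorb $B$ into $g$. The optical coupling becomes $X+\xi_xX-\xi_yY$. The two noises have zero cross-correlation, and their autocorrelations are $\cosh\varphi-1$ and $\sinh\varphi$.

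We make the usual Born–Markov approximation. In the narrowband regime, $X$ and $Y$ barely evolve during the phonon memory time, so they can be taken out of the memory integrals. The real parts of these integrals give Eq. (1), with

$$A_x=\int_{-\infty}^\infty(\cosh\varphi-1)\,dt,\qquad A_y=\int_{-\infty}^\infty\sinh\varphi\,dt .$$

The imaginary parts multiply $X^2=Y^2=g^2E$, where $E$ projects onto the span of $|e\rangle$ and $|a\rangle$. This shift is absorbed in $H_0$ and the frequency origin. The lattice transient after excitation is neglected, since it is of second order in $g$ times the memory time.

The Fourier transform of $\varphi$ is $2\pi\alpha\omega e^{-\omega^2/\omega_c^2}/(1-e^{-\omega/k_BT})>0$. Hence every $\int\varphi^j dt$ is positive, so $A_x>0$ and $A_y\ge2\pi\alpha k_BT$. No further physical approximation is made below.

### Loss of purity

Let $\Pi=\mathrm{Tr}\rho^2$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Equation (1) gives

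$$-\dot\Pi=2\gamma_0\langle e|\rho^2|e\rangle+\gamma^*\|[P,\rho]\|_2^2+A_x\|[X,\rho]\|_2^2+A_y\|[Y,\rho]\|_2^2 . \tag{S1}$$

Collection and filtering map the late-time state to $V\rho V^\dagger$ with $\|V\|\le1$, which cannot increase $\Pi$. Therefore

$$2\epsilon\ge1-\eta^2I\ge\Delta\equiv1-\Pi(\infty). \tag{S2}$$

For a pure state $\psi$ with $n=|\langle e|\psi\rangle|^2$, the right side of (S1) equals $2R$, where

$$R=\gamma_0n+\gamma^*n(1-n)+A_x\mathrm{Var}X+A_y\mathrm{Var}Y. \tag{S3}$$

In our time units $\gamma_0=A_y=\mu$, and $\gamma^*$ and $A_x$ are $O(\mu)$.

## Section 2: Static structures

### Derivation of Eq. (3)

Let $\psi=e^{-iHt}|e\rangle$. Then $i\dot c=g\langle a|\psi\rangle$, and so

$$\langle X^2\rangle=\langle Y^2\rangle=g^2n+|\dot c|^2,\qquad\langle Y\rangle=\dot n,\qquad\langle X\rangle=-2\,\mathrm{Im}\,c^*\dot c .$$

Consequently

$$[R]=(\gamma_0+d\gamma^*)\tau+(A_xK_x+A_yK_y)/\tau . \tag{S4}$$

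Let $\mathcal L_1$ denote the four dissipative terms of Eq. (1). Both $\mathcal L_1(\psi\psi^\dagger)$ and $\mathcal L_1^\dagger(\psi\psi^\dagger)$ have trace norm $O(\mu\|E\psi\|)$, and $\|E\psi\|$ is integrable. The full evolution contracts the trace norm. Duhamel's formula therefore gives $\|\rho-\psi\psi^\dagger\|_1=O(\mu)$, uniformly in time.

Integrating $\frac{d}{dt}\langle\psi|\rho|\psi\rangle=\mathrm{Tr}\,\rho\,\mathcal L_1^\dagger(\psi\psi^\dagger)$ yields

$$\langle\psi|\rho|\psi\rangle_{t\to\infty}=1-[R]+O(\mu^2). \tag{S5}$$

Since $\Pi=2\langle\psi|\rho|\psi\rangle-1+\|\rho-\psi\psi^\dagger\|_2^2$, we obtain $\epsilon=[R]+O(\mu^2)$.

For the efficiency we use the exact relation $1-\eta=\gamma_0[\rho_{ee}]$ and a standard smoothness argument [14]. The spectral densities of $|e\rangle$ and $|a\rangle$ are $S$ and $\omega^2S/g^2$, and both are bounded. By Plancherel's theorem, the time that any state spends in $E$ under $H$ is bounded by a constant.

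Between quantum jumps, $H$ acquires an $O(\mu)$ damping supported on $E$. Because $Ee^{-iHt}E$ is integrable, Young's inequality shows that this changes the bound by a factor $1+O(\mu)$. Jumps occur only from $E$, at rate $O(\mu)$, so their contributions form a convergent geometric series.

The dwell time under Eq. (1) is thus bounded for all initial states. Applying this bound to the Duhamel term gives $[\rho_{ee}]=\tau+O(\mu)$, which completes Eq. (3).

### Optimization over all static structures

Every $S$ with zero mean and finite variance is realized by some structure: take $H$ to be multiplication by $\omega$ on $L^2(S)$, with $|e\rangle=1$. Replacing $c$ by $ce^{-\lambda t^2}$ makes $c,\dot c,\ddot c$ integrable, and the quantities (2) converge as $\lambda\to0$. Minimizing (S4) over the width of $S$ shows that the value in Eq. (4) is achievable.

For the converse, take any sequence of static structures with $\mu\to0$ and $\epsilon=O(\mu)$.

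We first show that $g$ stays bounded. We have $|c|\ge\cos gt$ for $gt\le\pi/2$, and $\|\mathcal L_1\|=O(\mu(1+g^2))$. So $\rho$ stays close to $P$ for a time $C_1/\max\{g,\mu(1+g^2)\}$, with $C_1$ a small constant. During this time, (S1) gives $-\dot\Pi\ge\mu(1+g^2)$. Hence

$$2\epsilon\ge C_1\min\{\mu(g+1/g),\,1\},$$

and both $g$ and $1/g$ are bounded along the sequence.

On any fixed interval $[0,t]$ we then have $\rho=\psi\psi^\dagger+O(\mu)$, uniformly over the structures. Equations (S1) and (S2) give $\epsilon\ge\int_0^tR\,dt'-O(\mu^2)$.

Along a subsequence, $g$ converges and the spectra converge weakly to a distribution $S_\infty$ with zero mean and variance at most $\lim g^2$. Since $|\ddot c|\le g^2$, both $c$ and $\dot c$ converge uniformly on $[0,t]$. Moreover, $R$ increases with $g^2$ at fixed $c$ and $\dot c$.

Letting $\mu\to0$ and then $t\to\infty$, we find that $\liminf\epsilon/\mu$ is at least the value of $[R]/\mu$ for $S_\infty$. With (S4), this proves the first part of Eq. (4).

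### Lower bound on $K_y$

Set $g=1$. We bound the two factors of $K_y$ separately.

The first bound is classical [15]. Let $S_0=\frac{3}{4\sqrt5}(1-\omega^2/5)_+$. Unit variance implies $\int SS_0\ge\frac{3}{5\sqrt5}=\int S_0^2$. By Cauchy–Schwarz and Parseval,

$$\tau=\pi\!\int S^2d\omega\ge\frac{3\pi}{5\sqrt5}>0.8429 .$$

For the second bound, put $r=|c|$ and $v=|\dot r|$. Then $v\le|\dot c|=|\langle a|\psi\rangle|\le\sqrt{1-r^2}$, and

$$\mathrm{Var}Y\ge r^2+v^2(1-4r^2).$$

Let $r_0^2=(3-\sqrt5)/4$, which solves $r^2=(1-r^2)(1-4r^2)$. There are two cases.

- For $r\le r_0$, the arithmetic–geometric mean inequality gives $\mathrm{Var}Y\ge2r\sqrt{1-4r^2}\,v$.
- For $r\ge r_0$, the function $r^2/v+v(1-4r^2)$ decreases in $v$ over the allowed range. Evaluating it at $v=\sqrt{1-r^2}$ gives $\mathrm{Var}Y\ge(1-2r^2)^2v/\sqrt{1-r^2}$.

If $\tau$ is finite, $r$ passes through every value in $(0,1)$. With $\cos\theta_0=r_0$,

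$$[\mathrm{Var}Y]\ge\frac{1-(\sqrt5-2)^{3/2}}{6}+\frac{\theta_0}{2}+\frac{\sin4\theta_0}{8}>0.5853 .$$

The product of the two bounds gives $K_y>0.493$.

## Section 3: Specific designs

### Single-mode cavity

Set $g=1$, $b=\kappa/2$ and $z=b^2+\delta^2$, where $\delta$ is the detuning. Then $\ddot c+(b+i\delta)\dot c+c=0$. With $N=|\dot c|^2$ and $c^*\dot c=u+iv$,

$$\dot n=2u,\quad\dot N=-2u-2bN,\quad\dot u=N-n-bu+\delta v,\quad\dot v=-bv-\delta u,\quad u^2+v^2=nN .$$

Initially $n=1$ and $N=u=v=0$. Integration gives $[N]=1/(2b)$ and $\tau=(1+z)/(2b)$.

Define $\nu=4b[N^2]$ and $\zeta=4b[v^2]$. Integrating the derivatives of $n^2$, $N^2$, $nN$, $v^2$, $nv$ and $Nv$ gives

$$[nu]=-\tfrac14,\quad[Nu]=-\tfrac\nu4,\quad[nN]=\tfrac{1-\nu}{4b},\quad\delta[uv]=-\tfrac\zeta4,$$

$$b[nv]=2[uv]+\tfrac\delta4,\qquad3b[Nv]=-2[uv]+\tfrac{\delta\nu}{4}.$$

The derivatives of $uv$, $Nu$ and $nu$ then give, with $G=12+9b^2+\delta^2$,

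$$(4+3z)\zeta=\delta^2(3-2\nu),\qquad G\nu+8\zeta=9,\qquad4b[n^2]=3+z-3\nu-4\zeta .$$

Substituting in Eq. (2),

$$d=\frac{z-1+3\nu+4\zeta}{2(1+z)},\quad K_x=\frac{(1+z)(2+z-2\zeta)}{4b^2},\quad K_y=\frac{(1+z)(z+2\nu+2\zeta)}{4b^2}.$$

The linear equations imply

$$\nu=\frac{3G}{(4+3z)G-16\delta^2}\ge\frac{3}{4+3z},\qquad0\le\zeta\le\frac{\delta^2}{z}.$$

Therefore

$$d\ge\frac{5+z+3z^2}{2(1+z)(4+3z)},\qquad K_x\ge\frac{(1+z)(2+z)}{4z},\qquad K_y\ge\frac{(1+z)(6+4z+3z^2)}{4z(4+3z)},$$

with equality on resonance. Three elementary estimates give the first row of Table I:

- $d>0.31$, because $1.14z^2-3.34z+2.52$ has no real root.
- $K_x\ge(3+2\sqrt2)/4>1.45$.
- $K_y>0.91$, because $3z^3-3.92z^2-4.56z+6$ has minimum $0.03$ on $z>0$.

The least $K_y$ is 0.911, reached on resonance at $\kappa\simeq2.25g$.

### Two cavities

Choose units with $g^2=1/2$. The intercavity coupling is then $\sqrt{3/2}$ and $\kappa=4$. The Laplace transform of $c$ is $(s^2+2s+\frac32)/(s^3+2s^2+2s+1)$, so that

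$$c=\tfrac12e^{-t}+e^{-t/2}\cos\!\Big(\tfrac{\sqrt3}{2}t-\tfrac\pi3\Big),\qquad S=\frac{3}{2\pi(1+\omega^6)},$$

$$-\dot n=\tfrac12e^{-2t}+\tfrac12e^{-t}-e^{-t}\cos\sqrt3t+\sqrt3\,e^{-3t/2}\sin\tfrac{\sqrt3}{2}t .$$

Termwise integration gives

$$\tau=\tfrac54,\qquad[\dot c^2]=\tfrac38,\qquad[n^2]=\tfrac{397}{448},\qquad[\dot n^2]=\tfrac{991}{2184}.$$

Hence $d=163/560$, $K_x=5/4$ and $K_y=5965/8736$.

### Tapered chain

Take $S=\frac{35}{32}(1-\omega^2)^3$ on $[-1,1]$, for which $g=1/3$. By the orthogonal-polynomial chain mapping [16], this spectrum belongs to a semi-infinite chain of resonant cavities with couplings

$$g_j^2=9g^2\,\frac{j(j+6)}{(2j+5)(2j+7)},\qquad j=1,2,\dots$$

Here $g_1=g$ couples the QD to the first cavity. The chain tends to a uniform coupled-resonator waveguide, which carries the photon away.

Parseval's identity gives $\tau=350\pi/429$ and $[\dot c^2]=\tau/15$. The spectrum of $n$ is $q=S*S$. For $x=|\omega|/2\le1$,

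$$q=\tfrac{350}{429}(1-x)^7\Big(1+7x+\tfrac{101}{5}x^2+\tfrac{147}{5}x^3+\tfrac{101}{5}x^4+7x^5+x^6\Big).$$

Using $\int_0^1x^j(1-x)^{14}dx=j!\,14!/(j+15)!$, we find

$$[n^2]=\pi\!\int q^2d\omega=0.58790\,\pi,\qquad[\dot n^2]=\pi\!\int\omega^2q^2d\omega=0.070460\,\pi .$$

Thus $d=0.2794$, $K_x=1.1679$ and $K_y=0.6005$. This also completes Eq. (4).

## Section 4: Modulated structures

### Reduction to a path in a plane

Let the controls be piecewise continuous. Put $Q=1-P$ and $A=A_x+A_y$, and define

$$p=\rho_{ee},\qquad f=Q\rho|e\rangle,\qquad s=\|f\| .$$

Positivity of $\rho$ gives $s^2\le p(1-p)$. Also $1-\Delta\le\Pi\le p^2+2s^2+(1-p)^2$. The point $(p,s)$ is therefore confined to the half annulus

$$\varrho^2\equiv\tfrac14-\tfrac\Delta2\ \le\ (p-\tfrac12)^2+s^2\ \le\ \tfrac14 . \tag{S6}$$

It starts at $(1,0)$. Since $\gamma_0[p]\le1$, it comes arbitrarily close to $(0,0)$.

The Hamiltonian $H_0$ changes neither $p$ nor $s$. Split the remaining velocities into a part $(\dot p_H,\dot s_H)$ due to $X$ and a dissipative part $(\dot p_D,\dot s_D)$.

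The off-diagonal blocks of $[X,\rho]$ and $[Y,\rho]$ both have norm $g\|(p-Q\rho Q)|a\rangle\|$, which is at least $|\dot s_H|$. The $ee$ element of $[X,\rho]$ has modulus $|\dot p_H|=2g|\mathrm{Im}\langle a|f\rangle|$. Its $QQ$ block, $g(|a\rangle\langle f|-|f\rangle\langle a|)$, has Hilbert–Schmidt norm at least $|\dot p_H|$. Equation (S1) therefore implies

$$-\tfrac12\dot\Pi\ \ge\ w+A_x\dot p_H^2+A\dot s_H^2,\qquad w=\gamma_0(p^2+s^2)+\gamma^*s^2 . \tag{S7}$$

Each dissipative term acts separately on the block-diagonal and off-diagonal parts of $\rho$, and increases the norm of neither. The PSB terms damp $\mathrm{Im}\langle a|f\rangle$ at rate $2A_xg^2$, $\mathrm{Re}\langle a|f\rangle$ at rate $2A_yg^2$, and the rest of $f$ at rate $Ag^2/2$. Hence

$$\dot s_D\le0,\qquad-\dot\Pi\ge4s|\dot s_D|\ge4\min(A_x,A_y)\,g^2s^2,\qquad|\dot p_D|\le\gamma_0+Ag^2 . \tag{S8}$$

### Proof of Eq. (7)

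The right side of Eq. (7) is below $1/2$, so we may assume $\Delta<1/2$. With $m=p^2+s^2$, Eq. (S7) gives

$$\Delta\ge4\bar\mu\,\big[\sqrt m\,|\dot s_H|\big].$$

We split the path at the first time that $p=1/2$. At that time $s\ge\varrho$.

On the first part, $s$ rises from 0 and $\dot s\le|\dot s_H|$. While $s=2\varrho x\le\varrho$, Eq. (S6) gives

$$m\ge\varrho^2+\tfrac14+\sqrt{\varrho^2-s^2}\ge4\varrho^2\Big(\tfrac12+\sqrt{\tfrac14-x^2}\Big).$$

This part contributes at least

$$4\varrho^2\int_0^{1/2}\Big(\tfrac12+\sqrt{\tfrac14-x^2}\Big)^{1/2}dx=(1-2\Delta)\frac{\sqrt2}{3}.$$

On the second part, $s$ returns arbitrarily close to 0. Equation (S6) gives $m\ge p_-(s)\equiv\frac12-\sqrt{\frac14-s^2}$, and $p_-\le2s^2$. We use $|\dot s_H|\ge-\dot s-|\dot s_D|$, Eq. (S8) and $\frac12-\varrho\le\Delta$. This part contributes at least

$$\int_0^\varrho\!\sqrt{p_-}\,ds-\frac{\sqrt2}{4}\Delta\ \ge\ \frac{\sqrt2-1}{3}-\frac{\Delta}{\sqrt2}-\frac{\sqrt2}{4}\Delta .$$

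Adding the two parts gives $\Delta\ge4\bar\mu\big(k-\frac{17\sqrt2}{12}\Delta\big)$. Since $17\sqrt2/3<8.02$, Eq. (7) follows from (S2).

### Lower bound in Eq. (5)

It suffices to consider sequences of structures with $\Delta=O(\mu)$. Fix a small $\sigma>0$. Within the annulus, the set $s\le\sigma$ has two components, one near each end. The path must pass from one to the other during an interval on which $s\ge\sigma$.

On this interval, (S8) and the inequality $-\dot\Pi\ge2\gamma_0s^2$ give

$$\int(|\dot p_D|+|\dot s_D|)\,dt\le C_\sigma\Delta=O(\mu).$$

Apply the arithmetic–geometric mean inequality to (S7), and then the triangle inequality. This yields

$$\epsilon\ge\frac\Delta2\ge\int2\sqrt{w\,(A_x\,dp^2+A\,ds^2)}-O(\mu^2).$$

The integral is $\mu$ times the length of the path in a fixed metric, which is continuous and nondegenerate on $s\ge\sigma$.

As $\mu\to0$, the annulus shrinks to the semicircle $p=\cos^2\theta$, $s=\sin\theta\cos\theta$. The path crosses any finite set of rays from $(\frac12,0)$ in order, at points that converge to this semicircle. Its limiting length is therefore at least that of every polygon inscribed in the arc $s\ge\sigma$, and hence at least that of the arc itself.

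On the semicircle,

$$w=\cos^2\theta\,(\gamma_0+\gamma^*\sin^2\theta),\qquad A_x\,dp^2+A\,ds^2=(A_x+A_y\cos^22\theta)\,d\theta^2 .$$

Letting $\sigma\to0$ gives $\epsilon\ge\Lambda(1-o(1))$.

### Attaining the limit

For one closed resonant mode with $g=\dot\theta$, the ideal state is $\psi=\cos\theta|e\rangle-i\sin\theta|a\rangle$. It has $\mathrm{Var}X=g^2$ and $\mathrm{Var}Y=g^2\cos^22\theta$, so

$$R=w+(A_x+A_y\cos^22\theta)\,\dot\theta^2 .$$

The choice (6) makes the two terms equal, which gives $[R]=\Lambda$.

Both $\cos\theta$ and $g$ decay exponentially. The trace norms of $\mathcal L_1(\psi\psi^\dagger)$ and $\mathcal L_1^\dagger(\psi\psi^\dagger)$ are $O(\mu(\cos\theta+g^2))$, and so they are integrable. The argument leading to (S5) then gives $\rho_{aa}=1-\Lambda+O(\mu^2)$ after a time of order $\ln(1/\mu)$.

At that time we set $g=0$ and open the cavity. The photon no longer interacts with the QD or the phonons, and any residual exciton decays into the background. The collected light occupies a single temporal mode. Hence $I=1$ and $\eta=1-\Lambda+O(\mu^2)$, which proves Eq. (5).
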